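# Polynomially Optimal Algorithm for Bayesian Incentive-Compatible Exploration in Linear Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A social planner recommends actions from a set in $\mathbb R^d$ to a stream of myopic agents. Rewards are linear in an unknown vector, payments are not allowed, and every recommendation must be Bayesian incentive compatible (BIC). The time needed to explore all directions was known to be polynomial in $d$ for the Euclidean ball and exponential for a particular polytope.

We determine this time, up to a polynomial, for **every** action set whose convex hull contains a ball around the origin, under mild conditions on the prior. The only obstacle is a *trap*: a convex set of parameters that holds almost all of the prior mass, and on which every best action is almost orthogonal to one fixed direction. We also prove that uniformly smooth action sets can be explored in polynomial time, as Schiffer and Sellke expected, and we give an exactly BIC policy with $O(\sqrt T)$ Bayesian regret.

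## 1 Introduction

A learning algorithm has to try actions that currently look inferior. When the actions are taken by people, the algorithm can only recommend them, and a person who visits once gains nothing from what it learns. Without payments, the planner's one advantage is that she has seen the earlier outcomes and the agents have not.

As an example, consider a service that recommends meal plans. A plan is a vector of features, and a user's satisfaction is roughly linear in them. There are far too many plans to try each one, but it suffices to try plans that point in all directions. A user will accept an unusual plan if it is likely enough that the service has evidence in its favor. The service has that evidence only if earlier users accepted unusual plans.

The abstract model is the linear bandit with *Bayesian incentive compatible* (BIC) recommendations. Sellke [16] showed that, under suitable conditions, Thompson sampling is BIC once all directions have been explored. He also gave a polytope on which this initial exploration takes exponential time, and left open which geometric conditions make it polynomial. Schiffer and Sellke [15] obtained polynomial time for the Euclidean ball. They suggested that smoothness of the action set is the reason, and left other smooth bodies open.

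Our main result answers both questions. Call a convex set of parameter vectors an *$\varepsilon$-trap* if it has prior probability at least $1-\varepsilon$, and there is a direction in which all of its best actions have a component of size at most $\varepsilon$. Let $\varepsilon^*$ be the infimum of such $\varepsilon$. We show that the optimal exploration time lies between two fixed powers of $1/\varepsilon^*$, up to factors polynomial in the dimension and the regularity parameters (Theorem 4.4). The lower bound holds even for a planner who is told the unknown vector in advance.

Uniformly smooth bodies, including ellipsoids and $\ell_p$ balls for $1<p<\infty$, admit polynomial exploration under the assumptions on the prior made in [15] (Theorem 5.2). Smoothness is not necessary, however. For the cube with a Gaussian prior, our criterion locates the threshold at which polynomial exploration stops being possible (Example 4.5).

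The algorithm has two main features. The first is its randomization, which we take from Cohen and Mansour [6]. They draw a single uniform number $y$ and compare it with geometrically growing thresholds to decide which agent explores each action. In a linear bandit, persuading an agent to explore one direction may require knowledge of all the others. We therefore let $y$ select one phase in which *all* directions are explored. The probability that the planner knows the whole vector then grows geometrically, and an exponentially unlikely start costs only polynomial time.

The second feature is the construction of the recommendations. We greedily pool the planner's information into signals that lead to exploration. The posterior means that can be formed from what remains make up a convex set. So either the pooling captures a noticeable probability, or it exhibits a trap.

### Related works

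Incentivized exploration was introduced by Kremer et al. [11] and by Che and Hörner [5]. Cohen and Mansour [6] found the optimal policy for many deterministic actions with restricted supports. Mansour et al. [12] handled stochastic rewards by hiding exploration among exploitation.

Sellke and Slivkins [17] gave polynomially matching bounds on the exploration time for independent arms, and asked for an extension to linear bandits. Their algorithm also increases the exploration probability exponentially, one arm at a time. Their lower bound compares an arm with a mixture of other arms, which in our language is a half-space trap. Hu et al. [9] and Sellke [16] studied semi-bandits with independent atoms. Kalvit et al. [10] analyzed posterior sampling when warm-up data is given. Ramalingam et al. [13] and Chakarov et al. [4] relax the Bayesian assumptions.

The closest work is that of Schiffer and Sellke [15]. They amplify the *size* of an action's unexplored component, using the curvature of the ball. We amplify a *probability*, which needs no curvature. Our seeding stage adapts their idea of an event on which the explored coordinates have conditional mean zero.

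Each round is a Bayesian persuasion problem. Our lower bound uses a convex price function, as in Dworczak and Martini [8]. The convex set in our pooling argument is the convex core of a measure, in the sense of Csiszár and Matúš [7].

## 2 Model

The action set $\mathcal A$ is a compact subset of the Euclidean unit ball of $\mathbb R^d$. A vector $\theta$ is drawn from a commonly known prior, with mean $m$ and $\mathbb E|\theta|^2\le R^2$, where $R\ge1$. At time $t$ the planner recommends $A_t\in\mathcal A$ to agent $t$, and observes the reward $\langle\theta,A_t\rangle+\xi_t$. The $\xi_t$ are independent standard Gaussians. The agent knows the policy and $t$, and sees only $A_t$.

Let
$$h(x)=\max_{a\in\mathcal A}\langle x,a\rangle,\qquad \mathrm{BR}(x)=\{a\in\mathcal A:\langle x,a\rangle=h(x)\}.$$
A policy is *BIC* if $A_t\in\mathrm{BR}(\mathbb E[\theta\mid A_t])$ almost surely for every $t$. It achieves *$\lambda$-exploration* by time $T$ if $\sum_{t\le T}A_tA_t^\top\succeq\lambda I$ almost surely. We write $T^*(\lambda)$ for the least such $T$ over all BIC policies. This is the model of [15], with a general action set.

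We use three assumptions, and each result states which of them it needs.

- **(A1)** The convex hull of $\mathcal A$ contains the ball of radius $r\in(0,1]$ around the origin. Equivalently, $h(x)\ge r|x|$ for all $x$.
- **(A2)** There are $c,\zeta\in(0,1]$ such that $\Pr[\langle u,\theta\rangle\ge c]\ge\zeta$ for every unit vector $u$.
- **(A3)** There is $\kappa\ge1$ such that the total variation distance between $\theta$ and $\theta+x$ is at most $\kappa|x|$ for every $x$.

Assumption (A2) comes from [15], where some condition of this kind is shown to be necessary. Our bounds depend on $\zeta$ only through $\log(1/\zeta)$, so it may be exponentially small. Assumption (A3) holds with $\kappa=\max\{1,1/\sigma\}$ for a Gaussian with covariance $\succeq\sigma^2I$. It holds with $\kappa=\max\{1,d/\varrho\}$ for the uniform distribution on a convex body that contains a ball of radius $\varrho$. It is preserved under mixtures.

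**Definition 2.1.** For a unit vector $v$ and $w>0$, the *blind set* is
$$\mathcal B(v,w)=\{x\in\mathbb R^d: |\langle a,v\rangle|\le w\text{ for all }a\in\mathrm{BR}(x)\}.$$
An *$\varepsilon$-trap* is an open convex set $K$ with $\Pr[\theta\in K]\ge1-\varepsilon$ and $K\subseteq\mathcal B(v,\varepsilon)$ for some $v$. Let $\varepsilon^*$ be the infimum of all $\varepsilon>0$ for which an $\varepsilon$-trap exists.

Since $\mathbb R^d$ is a $1$-trap, $\varepsilon^*\le1$. The algorithm is analyzed through a related quantity, which is useful even when (A3) fails.

**Definition 2.2.** The *escape distance* $\Delta(w)$ is the infimum of $\mathbb E\,\mathrm{dist}(\theta,K)$ over unit vectors $v$ and nonempty convex sets $K\subseteq\mathcal B(v,w)$. It is $\infty$ if there is no such set.

Throughout, $Z$ denotes a standard Gaussian vector independent of $\theta$, and $C$ denotes absolute constants.

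## 3 BIC Algorithm for Arbitrary Action Sets

In this section we assume (A1) and (A2). Fix $0<w\le r$ and $0<D\le\min\{1,\Delta(w)\}$, and set
$$\eta=\frac{D}{4\sqrt d},\qquad J=\Big\lceil\frac{4R}{D}\Big\rceil,\qquad \delta=\frac1J,\qquad \gamma=\frac{D^2w^2}{24\,dR^2}.$$
The proofs appear in Appendix A. We begin with the calculation behind the algorithm.

**Example 3.1.** Suppose that the planner sends a label $k$ for one of two reasons.

1. *She is informed.* With probability $p$ she holds an estimate of $\theta$ and uses it to choose the label.
2. *She is exploring.* With probability $\delta p$ she draws the label blindly, with the same overall frequencies.

If neither event depends on $\theta$, the agent's posterior mean given $k$ is the informed one, pulled slightly toward $m$. On a polytope, even a slight pull can change the best action. We will therefore design the labels for the pulled posterior means.

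### 3.1 Information States

The planner draws $y$ uniformly from $[0,1]$ once, independently of everything else. She is *informed* when she holds an estimate $W$ whose law, given $(\theta,y)$, is $N(\theta,\eta^2I)$. Whether she is informed at a given time will depend on $y$ alone. We use two standard facts.

**Lemma 3.2.** Let $S$ be a signal computed from the history and the planner's randomness. If $A_t$ is a function of $S$ and $A_t\in\mathrm{BR}(\mathbb E[\theta\mid S])$, then the recommendation at time $t$ is BIC.

**Lemma 3.3.** Let $a_1,\dots,a_n$ be fixed actions and $M=\sum_i a_ia_i^\top$. Let $\Pi$ be the orthogonal projection onto a span of eigenvectors of $M$ with eigenvalues at least $\nu^{-2}$. From the rewards of these actions, the planner can compute a vector whose law given $\theta$ is that of $\Pi(\theta+\nu Z)$.

By conditioning, Lemma 3.3 also applies to random actions that are independent of $\theta$ and the noise.

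### 3.2 Seeding the Exploration

The first stage makes the planner informed with a very small probability. Set
$$\eta_0=\frac{c}{\sqrt{8\log(4/\zeta)}},\qquad \omega=\frac{c\zeta}{8R},\qquad \tau=\max\{\eta^{-2},\eta_0^{-2}\},\qquad N=\Big\lceil\frac{2\tau}{r^2}\Big\rceil .$$
The next lemma is a version of a lemma in [15].

**Lemma 3.4.** Let $\Pi$ be an orthogonal projection and $V=\Pi(\theta+\eta_0Z)$. There is a measurable function $f$ with values in $[\omega,1]$ such that $\Pi\,\mathbb E[\theta f(V)]=0$.

**Stage I** proceeds in steps $i=1,2,\dots$ of $N$ rounds each. It defines deterministic actions $b_1,b_2,\dots$, and action $b_i$ is played throughout step $i$ whenever $y\le\omega^i$. Step $i$ is as follows.

1. Let $M_{i-1}=N\sum_{j<i}b_jb_j^\top$. Let $\Pi_i$ project onto the span of its eigenvectors with eigenvalues at least $\tau$. If $\Pi_i=I$, end the stage.
2. If $y\le\omega^{i-1}$, compute $V_i=\Pi_i(\theta+\eta_0Z)$ by Lemma 3.3. Let $f_i$ be given by Lemma 3.4, and put $z_i=\mathbb E[\theta f_i(V_i)]/\mathbb E f_i(V_i)$.
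3. Fix $b_i\in\mathrm{BR}(z_i)$ with $|(I-\Pi_i)b_i|\ge r$.
4. If $y\le\omega^{i-1}$ and $y\le\omega^{i-1}f_i(V_i)$, recommend $b_i$. Otherwise, recommend a fixed best response to the posterior mean given the complementary event.

**Lemma 3.5.** Stage I is well defined and BIC. It ends after a deterministic number $n_0\le Cd\log(2/r)$ of steps. The planner is then informed whenever $y\le\omega^{n_0}$.

### 3.3 Computing the Recommendations of an Informed Planner

Let $W=\theta+\eta Z$, and define the pulled posterior mean
$$X=\frac{\mathbb E[\theta\mid W]+\delta m}{1+\delta}.$$
A *rule* is a countable family of nonnegative measurable functions $g_k$ with $\sum_k g_k(W)=1$ almost surely and $\pi_k:=\mathbb E g_k(W)>0$. It assigns label $k$ with probability $g_k(W)$. The *center* of label $k$ is $x_k=\mathbb E[Xg_k(W)]/\pi_k$.

The following pooling lemma is the only place where the escape distance is used.

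**Lemma 3.6.** For every unit vector $v$ there is a rule in which the labels with $x_k\notin\mathcal B(v,w)$ have total probability at least $D^2/(12R^2)$.

A mixture of such rules serves all directions at once.

**Lemma 3.7.** There are a rule and actions $a_k\in\mathrm{BR}(x_k)$ such that $\sum_k\pi_ka_ka_k^\top\succeq\gamma I$.

Fix this rule and these actions. An exploring planner must produce label $k$ with probability exactly $\pi_k$ in every round. Independent draws would explore only with high probability, so we correlate them across agents.

**Lemma 3.8.** For $\lambda>0$ let $n(\lambda)=\lceil(2\lambda+8\log(2d))/\gamma\rceil$. There is a random sequence of labels $k_1,\dots,k_{2n(\lambda)}$ such that each $k_t$ has law $\pi$, and $\sum_t a_{k_t}a_{k_t}^\top\succeq\lambda I$ almost surely.

We call such a sequence a *$\lambda$-script*. Scripts are always drawn with fresh randomness.

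### 3.4 Determining the Explorers

Let $L$ be the least integer with $(1+\delta)^{-L}\le\omega^{n_0}$, and let $p_\ell=(1+\delta)^{\ell-L}$ for $0\le\ell\le L$.

**Stage II** has phases $\ell=1,\dots,L$, each of $2n(\eta^{-2})$ rounds. Table 1 gives the recommendations. At the end of her exploring phase, the planner computes $W$ from that phase by Lemma 3.3, and keeps it from then on.

| Value of $y$ | Information state | Recommendation in phase $\ell$ |
|---|---|---|
| $y\le p_{\ell-1}$ | informed | $a_k$ with probability $g_k(W)$ |
| $p_{\ell-1}<y\le p_\ell$ | exploring | follow an $\eta^{-2}$-script |
| $y>p_\ell$ | waiting | a fixed action in $\mathrm{BR}(m)$ |

*Table 1: The recommendation policy in Stage II.*

Since $p_L=1$, the planner is always informed at the end of Stage II.

**Stage III** has $J+1$ blocks of $2n(\lambda)$ rounds. In one block, chosen uniformly with fresh randomness, the planner follows a $\lambda$-script. In the other blocks she recommends $a_k$ with probability $g_k(W)$.

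**Theorem 3.9.** Assume (A1) and (A2), and let $0<w\le r$ and $0<D\le\min\{1,\Delta(w)\}$. For every $\lambda>0$, the policy is BIC and achieves $\lambda$-exploration within $T_0+Q\lambda$ rounds, where
$$T_0=C\Big(\frac{d^3R^3}{D^5w^2}+\frac{d}{c^2r^2}\Big)\log\frac2r\,\log\frac{8R}{c\zeta},\qquad Q=\frac{C\,dR^3}{D^3w^2}.$$
When it ends, the planner can compute an estimate distributed as $\theta+\lambda^{-1/2}Z$ given $\theta$.

## 4 Optimality

### 4.1 Traps slow down every policy

We first observe that a convex set that is close to $\theta$ on average contains a ball around the mean.

**Lemma 4.1.** Suppose that $\mathbb E|\langle u,\theta-m\rangle|\ge s>0$ for all unit vectors $u$. If $K$ is convex and $\mathbb E\,\mathrm{dist}(\theta,K)<s/4$, then $K$ contains the closed ball of radius $s/4$ around $m$.

The next lemma says that no signal can often move the posterior mean out of a trap.

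**Lemma 4.2.** Assume (A3), and let $K\subseteq\mathcal B(v,\varepsilon)$ be an $\varepsilon$-trap. Let $A$ be any random action, jointly distributed with $\theta$, such that $A\in\mathrm{BR}(\mathbb E[\theta\mid A])$. Then
$$\mathbb E\langle A,v\rangle^2\le10\kappa R\,\varepsilon^{1/4}.$$

### 4.2 Minimum exploration time

Conversely, if there is no trap then the escape distance is large.

**Lemma 4.3.** Assume (A3). If there is no $\varepsilon$-trap, then $\Delta(\varepsilon)\ge\varepsilon^2/(100\kappa\sqrt d)$.

We now state the main result. Let $\Lambda=\max\{2,d,R,\kappa,1/r,1/c,\log(1/\zeta)\}$.

**Theorem 4.4.** Assume (A1)–(A3). If $\varepsilon^*=0$, then $T^*(\lambda)=\infty$ for every $\lambda>0$. Otherwise,
$$\frac{\lambda}{10\kappa R}\,(\varepsilon^*)^{-1/4}\ \le\ T^*(\lambda)\ \le\ \Lambda^{C}\Big((\varepsilon^*)^{-12}+\lambda\,(\varepsilon^*)^{-8}\Big).$$
The lower bound holds even if the planner knows $\theta$, and even if only $\mathbb E\sum_tA_tA_t^\top\succeq\lambda I$ is required.

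Thus, in any family of instances with $\Lambda\le\mathrm{poly}(d)$, the time $T^*(1)$ is polynomial in $d$ if and only if $1/\varepsilon^*$ is.

**Example 4.5 (the cube).** Let $d\ge2$, $\mathcal A=\{\pm d^{-1/2}\}^d$ and $\theta\sim N(m,I/d)$ with $|m|\le1$. Here $\Lambda=O(d)$. Let $z$ be the second largest of the numbers $\sqrt d\,|m_i|$, and let $\Phi$ be the standard normal distribution function. Then
$$\min\{\Phi(-z),\ \tfrac14d^{-3/2}\}\le\varepsilon^*\le2\Phi(-z).$$
So the exploration time is polynomial if and only if $z=O(\sqrt{\log d})$.

### 4.3 Social welfare

The *Bayesian regret* over $T$ agents is $\sum_{t\le T}\mathbb E[h(\theta)-\langle\theta,A_t\rangle]$. The end-to-end guarantee of [15] for the ball combines exploration with Thompson sampling, and is only approximately BIC. We instead explore and then commit, in the spirit of Rusmevichientong and Tsitsiklis [14]. Regularity of the prior replaces the curvature of the action set that they use.

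**Theorem 4.6.** Assume (A1)–(A3), and let $T_0,Q$ be as in Theorem 3.9. For every horizon $T$ there is a BIC policy with Bayesian regret at most
$$RT_0+3\sqrt{\kappa dRQ\,T}.$$
In particular, regret $\Lambda^C\big((\varepsilon^*)^{-12}+(\varepsilon^*)^{-4}\sqrt T\big)$ is achievable whenever $\varepsilon^*>0$.

## 5 Smooth Action Sets

In this section we drop (A3), so the prior may have atoms.

**Definition 5.1.** For $\alpha>0$ and $q\ge2$, the set $\mathcal A$ is *$(\alpha,q)$-smooth* if
$$h\Big(\frac{x+x'}2\Big)\le1-\alpha|x-x'|^q\qquad\text{whenever }h(x)\le1\text{ and }h(x')\le1 .$$

For symmetric bodies, this is the usual dual form of uniform smoothness of power type (see [3]).

**Theorem 5.2.** Assume (A1) and (A2), and let $\mathcal A$ be $(\alpha,q)$-smooth. Suppose that $\mathbb E|\langle u,\theta-m\rangle|\ge s$ for all unit vectors $u$, where $s\in(0,1]$. Then Theorem 3.9 applies with
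$$D=\frac s4,\qquad w=\min\Big\{r,\ \alpha\Big(\frac{s}{4R}\Big)^{q-1}\Big\}.$$
Hence, for fixed $q$,
$$T^*(\lambda)\le\mathrm{poly}\Big(d,R,\frac1s,\frac1r,\frac1c,\frac1\alpha\Big)\cdot\Big(\lambda+\log\frac2\zeta\Big).$$

The next lemma supplies the standard examples.

**Lemma 5.3.**

1. Assume (A1). If every boundary point of the convex hull of $\mathcal A$ lies on a ball of radius $r$ contained in that hull, then $\mathcal A$ is $(r^4/72,\,2)$-smooth.
2. For $1<p<\infty$, the $\ell_p$ ball scaled to have circumradius $1$ satisfies (A1) with $r=d^{-1/2}$. It is $(c_pd^{-q/2},q)$-smooth, where $q=\max\{2,p/(p-1)\}$ and $c_p>0$ depends only on $p$.

Schiffer and Sellke assume (A2), variance at least $\sigma^2$ in every direction, and sub-Gaussian marginals with some constant $G$. These assumptions give $R=O(1+G\sqrt d)$. They also give $s=\Omega(\min\{1,\sigma^3/G^2\})$, by Hölder's inequality $\mathbb E|Y|\ge(\mathbb EY^2)^{3/2}/(\mathbb EY^4)^{1/2}$.

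**Corollary 5.4.** Under the assumptions of [15] on the prior, polynomial exploration time holds for every action set with (A1) that is $(\alpha,q)$-smooth, provided $q$ is fixed and $1/r$ and $1/\alpha$ are polynomial in $d$. This includes the $\ell_p$ balls for fixed $1<p<\infty$, and centered ellipsoids with polynomial aspect ratio.

## 6 Conclusion and open problems

We showed that convex traps determine the time of BIC exploration in linear bandits, up to a polynomial. A single random number, shared by all agents and all directions, turns a very unlikely successful exploration into a certain one.

Three questions remain. First, the exponents in Theorem 4.4 are far apart, and we do not know the correct ones. Second, our bounds count rounds, and we do not show that the rule of Lemma 3.7 can be computed efficiently. Third, the term $\sqrt T$ in Theorem 4.6 is multiplied by a power of $1/\varepsilon^*$. It would be better to pay for incentives only additively, as is possible for independent arms [17].

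Assumption (A1) cannot simply be removed. Let $\mathcal A=\{e_1,e_2\}$, and let $\theta_1$ and $\theta_2-\theta_1+1$ be independent standard Gaussians. Each action is best with probability above $0.15$, so $\varepsilon^*\ge0.15$. However, the rewards of $e_1$ carry no information on $\theta_2-\theta_1$, so $e_2$ is never recommended. A characterization for such action sets must also account for whether exploration can start.

## A Missing proofs from Sections 3, 4 and 5

**Proof of Lemma 3.2.** For each fixed $a\in\mathcal A$ we have $\langle\mathbb E[\theta\mid S],A_t-a\rangle\ge0$. Taking the conditional expectation given $A_t$ yields $\langle\mathbb E[\theta\mid A_t],A_t-a\rangle\ge0$. Apply this to a countable dense subset of $\mathcal A$. ∎

**Proof of Lemma 3.3.** Given $\theta$, the sum of the actions weighted by their rewards has law $N(M\theta,M)$. Multiply it by $\Pi M^+$, where $M^+$ is the pseudoinverse. The result has law $N(\Pi\theta,\Pi M^+\Pi)$, and $\Pi M^+\Pi\preceq\nu^2\Pi$. Add an independent centered Gaussian with covariance $\nu^2\Pi-\Pi M^+\Pi$. ∎

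**Proof of Lemma 3.4.** If $\Pi=0$, take $f=1$. Otherwise, consider the convex set
$$\mathcal Y=\{\Pi\,\mathbb E[\theta g(V)]:0\le g\le1\}$$
in the range of $\Pi$. Let $u$ be a unit vector in this range and $U=\langle u,\theta\rangle$. Then $\langle u,V\rangle=U+\eta_0Z_1$, where $Z_1$ is a standard Gaussian independent of $\theta$. Take $g=\mathbf 1\{\langle u,V\rangle\ge c/2\}$.

By (A2), $\mathbb E[U_+g]\ge c\zeta/2$. If $U<0$ and $g=1$, then $|U|\le\eta_0Z_1$ and $Z_1\ge c/(2\eta_0)$. Hence
$$\mathbb E[U_-g]\le\eta_0\,\mathbb E\big[Z_1\mathbf 1\{Z_1\ge c/(2\eta_0)\}\big]\le\eta_0e^{-c^2/(8\eta_0^2)}\le c\zeta/4 .$$
So the support function of $\mathcal Y$ is at least $c\zeta/4$ in every direction of the range. By convexity, $\mathcal Y$ contains the open ball of that radius around the origin in the range.

Since $c\zeta\le R$, we have $\omega\le1/8$. The point $-\omega\Pi m/(1-\omega)$ therefore has norm at most $c\zeta/7$, and equals $\Pi\,\mathbb E[\theta g(V)]$ for some $0\le g\le 1$. Take $f=\omega+(1-\omega)g$. ∎

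**Proof of Lemma 3.5.** *The steps are well defined and BIC.* Regard all the noise variables as drawn in advance. Define $V_i$ on the whole probability space, using the rewards that $b_1,\dots,b_{i-1}$ would have received in their steps. Then $(\theta,V_i)$ is independent of $y$.

Since $f_j\ge\omega$, the event $y\le\omega^j$ implies that $b_j$ is played in step $j$. So, by induction, the planner can compute $V_i$ when $y\le\omega^{i-1}$.

The event on which item 4 recommends $b_i$ has probability $\omega^{i-1}f_i(V_i)$ given $(\theta,V_i)$. The posterior mean given this event is therefore $z_i$. By Lemma 3.2, applied to the indicator of the event, all rounds of the step are BIC.

It remains to find $b_i$. We have $\Pi_iz_i=0$. If $z_i\ne0$, then any $b\in\mathrm{BR}(z_i)$ satisfies
$$|(I-\Pi_i)b|\,|z_i|\ge\langle b,z_i\rangle=h(z_i)\ge r|z_i|.$$
If $z_i=0$, then every action is a best response. In that case take $b_i\in\mathrm{BR}(u)$ for a unit vector $u$ with $\Pi_iu=0$, and use the same inequality.

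*The number of steps.* We use the usual determinant argument (see [1]). In each step,
$$\frac{\det(\tau I+M_i)}{\det(\tau I+M_{i-1})}=1+Nb_i^\top(\tau I+M_{i-1})^{-1}b_i\ge1+\frac{Nr^2}{2\tau}\ge2 .$$
After $n$ steps, comparing the determinant with the trace gives $2^n\tau^d\le(\tau+nN/d)^d$. Since $N\le3\tau/r^2$, we get $2^{n/d}\le1+3(n/d)/r^2$. Hence $n\le Cd\log(2/r)$.

At the end, $M_{n_0}\succeq\tau I\succeq\eta^{-2}I$. If $y\le\omega^{n_0}$, all of $b_1,\dots,b_{n_0}$ were played, and Lemma 3.3 gives $W$. ∎

**Proof of Lemma 3.6.** The posterior mean minimizes the mean squared error, so $\mathbb E|\mathbb E[\theta\mid W]-\theta|\le\eta\sqrt d=D/4$. Also $\mathbb E|X-\mathbb E[\theta\mid W]|\le\delta R\le D/4$. Therefore
$$\mathbb E|X-\theta|\le D/2,\qquad \mathbb EX=m,\qquad \mathbb E|X-m|^2\le R^2. \tag{1}$$

For a function $g=g(W)$ with values in $[0,1]$ and $\mathbb Eg>0$, let $x(g)=\mathbb E[Xg]/\mathbb Eg$. Call $g$ *useful* if $x(g)\notin\mathcal B(v,w)$.

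Choose $g_1,g_2,\dots$ greedily. At step $k$, consider the useful functions $g\le1-\sum_{1\le j<k}g_j$. If there are none, stop. Otherwise, choose one whose mean is at least half the supremum of their means. Let $g_0=1-\sum_{k\ge1}g_k$.

No function $g\le g_0$ is useful. Indeed, such a $g$ would have been available at every step. The process would then never stop, and $\mathbb Eg_k\ge\mathbb Eg/2$ for all $k$, contradicting $\sum_k\mathbb Eg_k\le1$.

The functions $g_k$, together with $g_0$ if its mean is positive, form a rule. It remains to bound $\beta=1-\mathbb Eg_0$ from below. If $\beta>1/2$ we are done, so assume $\mathbb Eg_0\ge1/2$. Define
$$K=\{x(g):0\le g\le g_0,\ \mathbb Eg>0\}\subseteq\mathcal B(v,w).$$
This set is convex. For $t\in[0,1]$, a small multiple of $t\,g/\mathbb Eg+(1-t)\,g'/\mathbb Eg'$ is at most $g_0$ and has center $t\,x(g)+(1-t)\,x(g')$.

If a ball $B$ has $\mathbb E[g_0\mathbf 1\{X\in B\}]>0$, then $x(g_0\mathbf 1\{X\in B\})$ lies both in $K$ and in the closure of $B$. So the law of $X$, weighted by $g_0$, is supported in the closure of $K$. That is, $\mathbb E[g_0\,\mathrm{dist}(X,K)]=0$.

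The point $x_0=x(g_0)$ lies in $K$. By Jensen's inequality, $|x_0-m|^2\le R^2/\mathbb Eg_0\le2R^2$, so (1) gives $\mathbb E|X-x_0|^2\le3R^2$. By the definition of $\Delta(w)$, (1) and the Cauchy–Schwarz inequality,
$$D\le\mathbb E\,\mathrm{dist}(\theta,K)\le\frac D2+\mathbb E\big[(1-g_0)|X-x_0|\big]\le\frac D2+R\sqrt{3\beta}.$$
Hence $\beta\ge D^2/(12R^2)$. ∎

**Proof of Lemma 3.7.** Let $\mathcal M$ be the set of matrices $\sum_k\pi_ka_ka_k^\top$, over all rules and all choices $a_k\in\mathrm{BR}(x_k)$. It is bounded. It is also convex, because two rules can be mixed on disjoint label sets without changing any center.

By Lemma 3.6, for every unit vector $v$ some $M\in\mathcal M$ has $v^\top Mv\ge D^2w^2/(12R^2)=2d\gamma$. A positive semidefinite matrix $P$ of trace one satisfies $P\succeq vv^\top/d$ for its top eigenvector $v$. The minimax theorem, applied to the closure of $\mathcal M$, gives
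$$\sup_{M\in\mathcal M}\lambda_{\min}(M)=\min_P\sup_{M\in\mathcal M}\mathrm{tr}(PM)\ge2\gamma .\qquad∎$$

**Proof of Lemma 3.8.** We use the matrix Chernoff bound [18]. If $Y_i$ are independent $d\times d$ matrices with $0\preceq Y_i\preceq I$, and $\mu=\lambda_{\min}(\sum_i\mathbb EY_i)$, then
$$\Pr\Big[\lambda_{\min}\Big(\sum_iY_i\Big)\le\mu/2\Big]\le de^{-\mu/8}.$$
So $n=n(\lambda)$ independent labels with law $\pi$ satisfy $\sum_t a_{k_t}a_{k_t}^\top\succeq\lambda I$ with probability at least $1/2$.

Form one block of $n$ labels by conditioning on this event. By symmetry, its coordinates have a common law $\pi'$, and $\pi'\le2\pi$. Thus $\pi''=2\pi-\pi'$ is a probability distribution. Form a second block from $n$ independent draws from $\pi''$, and order the two blocks by a fair coin. Every position then has law $(\pi'+\pi'')/2=\pi$. ∎

**Proof of Theorem 3.9.** *Information.* We claim that the planner is informed at the start of phase $\ell$ whenever $y\le p_{\ell-1}$. For $y\le p_0$ this is Lemma 3.5. Otherwise she followed an $\eta^{-2}$-script in an earlier phase. That script is independent of $\theta$, $y$ and the noise, so Lemma 3.3 applies.

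*Incentives.* Consider a round of phase $\ell$, and put $p=p_{\ell-1}$. Let the signal $S$ be the label when the planner is informed or exploring, and a special symbol when she is waiting. The waiting event depends only on $y$, so its posterior mean is $m$. The exploring event has probability $\delta p$. For each label $k$,
$$\Pr[S=k]=p\pi_k+\delta p\,\pi_k,\qquad \mathbb E[\theta\mathbf 1\{S=k\}]=p\,\mathbb E[\theta g_k(W)]+\delta p\,\pi_km .$$
The ratio of these two quantities is $\mathbb E[Xg_k(W)]/\pi_k=x_k$. Since $a_k\in\mathrm{BR}(x_k)$, the round is BIC by Lemma 3.2. The same calculation applies in Stage III, with $p=J/(J+1)$ and $\delta p=1/(J+1)$.

*Exploration.* The script in Stage III gives $\lambda$-exploration almost surely. By Lemma 3.3, it also gives the final estimate.

*Length.* Stage I takes
$$n_0N\le C\,\frac{d}{r^2}\Big(\frac d{D^2}+\frac{\log(4/\zeta)}{c^2}\Big)\log\frac2r$$
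rounds. Stage II has
$$L\le CJn_0\log\frac1\omega\le C\,\frac{dR}{D}\log\frac2r\,\log\frac{8R}{c\zeta}$$
phases, each of at most $Cd^2R^2/(D^4w^2)$ rounds. Stage III takes at most $C(\lambda+\log(2d))\,dR^3/(D^3w^2)$ rounds. Summing, and using $w\le r$ and $D\le1\le R$, gives the bound. ∎

**Proof of Lemma 4.1.** Suppose that $x\notin K$ and $|x-m|\le s/4$. There is a unit vector $u$ with $\langle u,x'-x\rangle\le0$ for all $x'\in K$. Then
$$\mathrm{dist}(\theta,K)\ge\langle u,\theta-x\rangle_+\ge\langle u,\theta-m\rangle_+-s/4 .$$
Since $\langle u,\theta-m\rangle$ has mean zero, the right side has expectation at least $s/2-s/4$. This is a contradiction. ∎

**Proof of Lemma 4.2.** If $R\sqrt\varepsilon\ge1/(16\kappa)$, the claimed bound exceeds $1$ and there is nothing to prove. Assume otherwise.

Best responses do not change when a vector is multiplied by a positive number. So we may replace $K$ by the open convex cone $\bigcup_{t>0}tK$. If this cone is $\mathbb R^d$, then $\mathbb E\langle A,v\rangle^2\le\varepsilon^2$, so assume that it is not. Its closure contains $0$, and therefore
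$$\mathbb E\,\mathrm{dist}(\theta,K)\le\mathbb E\big[|\theta|\mathbf 1\{\theta\notin K\}\big]\le R\sqrt\varepsilon. \tag{2}$$

By (A3), $\Pr[|\langle u,\theta-m\rangle|<t]\le2\kappa t$ for every unit vector $u$ and every $t>0$. Integrating gives $\mathbb E|\langle u,\theta-m\rangle|\ge1/(4\kappa)$. By (2) and Lemma 4.1, $K$ contains the ball of radius $\rho=1/(16\kappa)$ around $m$. Since $K$ is a convex cone,
$$x\in K\ \text{ and }\ t\ge|e|/\rho\quad\Longrightarrow\quad x+e+tm\in K. \tag{3}$$

Define
$$\varphi(x)=\inf\{t\in\mathbb R:x+tm\in K\},$$
as in the construction of a risk measure from its acceptance cone [2]. By (3), $\varphi(x+e)\le\varphi(x)+|e|/\rho$. Also $\varphi(m)\le0$, so $\varphi<\infty$ everywhere. If $\varphi$ took the value $-\infty$, it would do so everywhere, and (3) would give $K=\mathbb R^d$. Thus $\varphi$ is finite and $1/\rho$-Lipschitz.

The function $\varphi$ is convex because $K$ is convex, and it satisfies $\varphi(x-tm)=\varphi(x)+t$. By (3) and openness, $K=\{\varphi<0\}$. It follows from (2) that $\mathbb E\varphi(\theta)_+\le16\kappa R\sqrt\varepsilon$.

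Let $t=4\varepsilon^{1/4}$ and $\psi=(1+\varphi/t)_+$. This function is convex, nonnegative, and at least $1$ outside $K$. Moreover, $\psi\le\mathbf 1\{\varphi\ge-t\}+\varphi_+/t$, and $\varphi(\theta)\ge-t$ holds exactly when $\theta-tm\notin K$. By Jensen's inequality and (A3),
$$\Pr\big[\mathbb E[\theta\mid A]\notin K\big]\le\mathbb E\psi(\theta)\le\varepsilon+\kappa tR+\frac{16\kappa R\sqrt\varepsilon}{t}=\varepsilon+8\kappa R\varepsilon^{1/4}.$$
When $\mathbb E[\theta\mid A]\in K$ we have $|\langle A,v\rangle|\le\varepsilon$. Hence
$$\mathbb E\langle A,v\rangle^2\le\varepsilon^2+\varepsilon+8\kappa R\varepsilon^{1/4}\le10\kappa R\varepsilon^{1/4}.\qquad∎$$

**Proof of Lemma 4.3.** Let $K\subseteq\mathcal B(v,\varepsilon)$ be nonempty and convex. Its interior is not an $\varepsilon$-trap, so $\Pr[\theta\notin\operatorname{int}K]>\varepsilon$.

For each $x\notin\operatorname{int}K$ there is a unit vector $u$ with $\langle u,x'-x\rangle\le0$ for all $x'\in K$. So, for $t>0$, we have $\mathrm{dist}(x+tZ,K)\ge t\langle u,Z\rangle$. This is at least $t/2$ with probability above $0.3$. By (A3) and Markov's inequality,
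$$0.3\,\varepsilon\le\Pr\big[\mathrm{dist}(\theta+tZ,K)\ge t/2\big]\le\frac{2\,\mathbb E\,\mathrm{dist}(\theta,K)}{t}+\kappa t\sqrt d .$$
Taking $t=0.15\,\varepsilon/(\kappa\sqrt d)$ gives $\mathbb E\,\mathrm{dist}(\theta,K)\ge\varepsilon^2/(100\kappa\sqrt d)$. ∎

**Proof of Theorem 4.4.** For every $\varepsilon>\varepsilon^*$ there is an $\varepsilon$-trap, with some direction $v$. If a BIC policy has $\mathbb E\sum_{t\le T}A_tA_t^\top\succeq\lambda I$, then Lemma 4.2 gives
$$\lambda\le\sum_{t\le T}\mathbb E\langle A_t,v\rangle^2\le10\kappa R\varepsilon^{1/4}\,T.$$
That lemma allows any dependence of $A_t$ on $\theta$. Letting $\varepsilon\downarrow\varepsilon^*$ proves the lower bound, including the case $\varepsilon^*=0$.

For the upper bound, let $\varepsilon=\varepsilon^*/2$, $w=r\varepsilon$ and $D=\varepsilon^2/(100\kappa\sqrt d)$. There is no $\varepsilon$-trap, so $\Delta(w)\ge\Delta(\varepsilon)\ge D$ by Lemma 4.3. Theorem 3.9 applies with $T_0\le\Lambda^C(\varepsilon^*)^{-12}$ and $Q\le\Lambda^C(\varepsilon^*)^{-8}$. ∎

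**Proof of the bounds in Example 4.5.** By symmetry, assume $m_1\ge m_2\ge\dots\ge m_d\ge0$. On the set $\{x_1>0,x_2>0\}$, every best action is orthogonal to $e_1-e_2$. This set has probability at least $1-2\Phi(-z)$, which proves the upper bound.

Now suppose that $K\subseteq\mathcal B(v,\varepsilon)$ is an $\varepsilon$-trap with $\varepsilon<\min\{\Phi(-z),\frac14d^{-3/2}\}$. A half-space that meets the closed ball of radius $z/\sqrt d$ around $m$ has probability at least $\Phi(-z)$. By separation, $K$ contains this ball. In particular, it contains $m-m_ie_i$ for every $i\ge2$.

At this point there are two best actions that differ only in coordinate $i$, so $|v_i|\le\varepsilon\sqrt d$. Thus $\sum_{i\ge2}|v_i|\le1/4$ and $|v_1|\ge3/4$. Every action then has $|\langle a,v\rangle|\ge1/(2\sqrt d)>\varepsilon$, a contradiction. ∎

**Proof of Theorem 4.6.** Run the policy of Theorem 3.9 with a parameter $\lambda$ chosen below, and obtain $W'=\theta+\lambda^{-1/2}Z$. Let $b(x)\in\mathrm{BR}(x)$ be a measurable selection. Recommend $b(\mathbb E[\theta\mid W'])$ to all remaining agents. This is BIC by Lemma 3.2.

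Every BIC round has expected reward at least $h(m)\ge0$, and $\mathbb Eh(\theta)\le R$. So each round before the commitment has regret at most $R$.

Each later round earns at least the expected reward of $b(W')$. Since $\langle W',b(\theta)-b(W')\rangle\le0$,
$$h(\theta)-\langle\theta,b(W')\rangle\le\langle\theta-W',b(\theta)-b(W')\rangle=\lambda^{-1/2}\big\langle Z,\ b(\theta+\lambda^{-1/2}Z)-b(\theta)\big\rangle .$$
Condition on $Z$. The function $x\mapsto\langle Z,b(x)\rangle$ takes values in an interval of length $2|Z|$. By (A3), the conditional expectation of the right side is at most $2\kappa|Z|^2/\lambda$. The total regret is therefore at most
$$R(T_0+Q\lambda)+\frac{2\kappa dT}{\lambda}.$$
Take $\lambda=\sqrt{\kappa dT/(RQ)}$. The last claim follows from the bounds on $T_0$ and $Q$ in the proof of Theorem 4.4. ∎

**Proof of Theorem 5.2.** We need to show that $\Delta(w)\ge s/4$. Suppose that a convex set $K\subseteq\mathcal B(v,w)$ has $\mathbb E\,\mathrm{dist}(\theta,K)<s/4$. Put $t=s/4$. By Lemma 4.1, both points $m\pm tv$ lie in $K$. For $a\in\mathrm{BR}(m\pm tv)$,
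$$h(m\pm tv)=\langle a,m\rangle\pm t\langle a,v\rangle\le h(m)+tw=:H,$$
and $0<H\le2R$. Apply Definition 5.1 to the two points $(m\pm tv)/H$. This gives $h(m)/H\le1-\alpha(2t/H)^q$, that is, $tw/H\ge\alpha(2t/H)^q$. Hence
$$w\ge2\alpha\Big(\frac{2t}H\Big)^{q-1}\ge2\alpha\Big(\frac s{4R}\Big)^{q-1},$$
which contradicts the choice of $w$. ∎

**Proof of Lemma 5.3.** *Part 1.* Write the two points of Definition 5.1 as $z\pm u$. By (A1), both have norm at most $1/r$, and so does $u$. We must show that $1-h(z)\ge r^4|u|^2/18$. This is clear if $z=0$.

Otherwise, let $\mathbf n=z/|z|$ and $a\in\mathrm{BR}(z)$. Split $u=u_\parallel+u_\perp$ into its components along and orthogonal to $\mathbf n$. The inner ball at $a$ has center $a-r\mathbf n$. Hence, for both signs,
$$1\ge h(z\pm u)\ge\langle a,z\pm u\rangle+r\big(|z\pm u|-\langle\mathbf n,z\pm u\rangle\big)\ge h(z)\pm\langle a,u\rangle+\frac{r^2|u_\perp|^2}2 .$$
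The last step uses $|x|-\langle\mathbf n,x\rangle\ge|x_\perp|^2/(2|x|)$ for $x\neq0$.

If $|u_\perp|\ge r|u|/3$, the claim follows. Otherwise $|u_\parallel|\ge2|u|/3$. Since $\langle a,\mathbf n\rangle\ge r$ and $|a|\le1$,
$$1-h(z)\ge|\langle a,u\rangle|\ge r|u_\parallel|-|u_\perp|\ge r|u|/3\ge r^2|u|^2/3 .$$

*Part 2.* The ratio between the inradius and the circumradius of an $\ell_p$ ball is $d^{-|1/2-1/p|}\ge d^{-1/2}$. The function $h$ is a multiple of the $\ell_{p/(p-1)}$ norm. By the Clarkson–Hanner estimates for the modulus of convexity (see [3]), $h(x),h(x')\le1$ implies
$$h\Big(\frac{x+x'}2\Big)\le1-c_p\,h(x-x')^q .$$
Finally, $h(x-x')\ge d^{-1/2}|x-x'|$. ∎
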